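# On the root $-n/d$ of the $b$-function of a hyperplane arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budur, Saito and Yuzvinsky proved, for three classes of indecomposable essential central hyperplane arrangements of degree $d$ in $\mathbf C^n$, that $-n/d$ is a root of the $b$-function. Davis–Yang and Wu have since removed the restrictions, using Hodge theory or vanishing theorems. We give a short elementary proof of the unrestricted statement. Apart from the existence of the $b$-function, it uses only integration by parts, iterated residues and linear algebra.

## Introduction

Let $f\in K[x_1,\dots,x_n]$ be a nonconstant polynomial, where $K$ is $\mathbf C$ or a $p$-adic field, and let $\mathcal D_n$ be the Weyl algebra. By Bernstein's theorem [Be], there is a nonzero polynomial $b(s)$ such that
$$b(s)f^s=Pf^{s+1}\quad\text{for some } P\in\mathcal D_n[s].$$
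The monic generator of the ideal of such polynomials is the $b$-function $b_f(s)$. For $K=\mathbf C$, using germs of operators at a point $x$ gives the local $b$-function $b_{f,x}(s)$. Igusa, and Denef and Loeser [DL], predicted that these polynomials control the poles of the local zeta functions recalled in (1.1). We keep the names that the conjectures have in [BSY].

**Conjecture (A).** If $K$ is $p$-adic, then $b_f(\operatorname{Re}s_0)=0$ for every pole $s_0$ of $Z^p_f(s)$. If $K=\mathbf C$, then $b_{f,x}(s_0)=0$ for every pole $s_0$ of $Z^{top}_{f,x}(s)$.

Suppose that $f$ defines a hyperplane arrangement $D=\sum_j m_jD_j$ in $K^n$, with arbitrary multiplicities $m_j\ge1$. An *edge* is a nonempty intersection $L$ of some of the $D_j$, the whole space included. Put
$$n(L)=\operatorname{codim}L,\qquad d(L)=\sum_{D_j\supset L}m_j.$$
The arrangement is *central and essential* if $\bigcap_jD_j=\{0\}$. It is then *indecomposable* if there are no linear coordinates in which $f$ is a product of two nonconstant polynomials in disjoint sets of variables. An edge $L\ne K^n$ is *dense* if the hyperplanes containing it induce an indecomposable arrangement $D/L$ in $K^n/L$. Budur, Mustață and Teitler proposed the following conjecture and proved that it suffices.

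**Conjecture (C).** If $f$ has degree $d$ and defines an indecomposable essential central arrangement in $\mathbf C^n$, then $-n/d$ is a root of $b_f(s)$.

**Theorem 1** [BMT]. *Conjecture (C) implies Conjecture (A) for hyperplane arrangements.*

The main theorem of Budur, Saito and Yuzvinsky ([BSY], Theorem 2) establishes Conjecture (C) in three cases:

1. $n/d\le n(L)/d(L)$ for every dense edge $L$;
2. $D$ is reduced and $n\le3$;
3. $D$ is reduced, $n$ and $d$ are coprime, and one hyperplane contains no nonzero intersection of the others.

Their proof of the first case uses multiplier ideals. The other two use the pole order filtration on Milnor cohomology, the comparison of twisted cohomology with the Aomoto complex, and separate combinatorial arguments. Tame arrangements were later treated in [Wa], generic multiplicities in [SZ], and nonresonant arrangements in [XY].

In 2026 the conjecture was proved in general, twice. Davis and Yang [DY] use multivariate $V$-filtrations and mixed Hodge modules. The proof of Wu [Wu], extended to several variables in [TX], is the simplest earlier one that we know. It uses duality and direct images for relative $\mathcal D$-modules, nearby cycles, a log resolution, the log canonical model of the complement, and logarithmic Akizuki–Nakano vanishing.

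Our contribution is a proof of the same statement that needs none of these tools and no division into cases.

**Theorem 2.** *Let $f$ be a polynomial of degree $d$ defining an indecomposable essential central hyperplane arrangement in $\mathbf C^n$, reduced or not. Then $b_f(-n/d)=0$.*

This contains Theorem 2 of [BSY]. By Theorem 1 it has the following consequence, which contains their Theorem 3.

**Theorem 3.** *Conjecture (A) holds for every affine hyperplane arrangement in $K^n$.*

The proof of Theorem 2 has two steps. First, $f^s\,\mathrm dx$ is a combination of certain forms attached to flags of edges, with coefficients in $\mathbf C(s)$, and we show that $b_f(s)$ is a common denominator for the coefficients. Second, we compute the coefficients and find that they depend only on the multiplicities and on which variables occur in each linear factor of $f$. We may therefore alter the factors, and a suitable alteration exhibits a pole at $-n/d$.

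Several ingredients are borrowed.

- Writing $f^{-n/d}\mathrm dx$ as a twisted monomial logarithmic form is the starting point of [Sa] and [BSY].
- The flag space, its duality with logarithmic forms, and the map $\alpha$ in (2.1) are due to Schechtman and Varchenko [SV].
- The residue argument in (2.4) reproves the independence of simple fractions over operators with constant coefficients; see Brion and Vergne [BV]. Inverting these operators is the algebraic counterpart of inserting an exponential in a hypergeometric integral, as in [FMTV].
- Sums over flags like the one in (3.2) occur in intersection numbers of logarithmic forms [Ma]. Evaluation at a critical point, as in (3.4), is familiar from the Bethe ansatz [Va].

Section 1 recalls why Theorem 1 holds and is not used afterwards. Sections 2 and 3 carry out the two steps.

## 1. Local zeta functions

**1.1. Candidate poles.** Take an embedded resolution $\sigma$ of $f=0$, and let $E_i$ be the components of the total transform. Let $a_i$ and $k_i-1$ be the orders of $f\circ\sigma$ and of the Jacobian of $\sigma$ along $E_i$. For $K=\mathbf C$ one defines
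$$Z^{top}_{f,x}(s)=\sum_I\chi\bigl(E_I^\circ\cap\sigma^{-1}(x)\bigr)\prod_{i\in I}\frac1{a_is+k_i},$$
where $E_I^\circ$ consists of the points lying on $E_i$ exactly for $i\in I$. This does not depend on $\sigma$ by [DL].

For $p$-adic $K$, the function $Z_f^p(s)$ is the meromorphic continuation of $\int_{\mathcal O_K^n}|f|^s\,\mathrm dx$. The real parts of its poles are among the numbers $-k_i/a_i$; see [Ig], Theorem 8.2.1.

**1.2. Proof of Theorem 1** (after [BMT]). By [STV], an arrangement is resolved by blowing up the proper transforms of its dense edges in order of increasing dimension. There is one divisor for each dense edge $L$. It lies over $L$ and has $(a,k)=(d(L),n(L))$. So every pole has real part $-n(L)/d(L)$ for a dense edge $L$. In the topological case the pole is real and we may take $L\ni x$.

In the $p$-adic case, embed into $\mathbf C$ the field generated by the coefficients of the linear factors of $f$. This changes neither $b_f$ nor the dense edges, so we may assume $K=\mathbf C$.

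At a general point $y\in L$, the polynomial $f$ is a unit times the homogeneous equation $f_L$ of $D/L$. Hence $b_{f,y}=b_{f_L}$, which vanishes at $-n(L)/d(L)$ by Conjecture (C). Finally, $b_{f,y}$ divides $b_f$, and it divides $b_{f,x}$ when $y$ is close to $x$. ∎

## 2. Flag forms and $b$-functions

**2.1. Notation.** Let $D$ be a central essential arrangement in $\mathbf C^n$. Choose $n$ of its linear forms as coordinates, so that, up to a constant,
$$f=\prod_{j=1}^r\ell_j^{m_j},\qquad D_j=\{\ell_j=0\},\qquad \ell_j=x_j\ \text{ for } j\le n.$$
Differential forms are taken with respect to $x$, with $s$ as a parameter. Set
$$\lambda_j=\begin{cases}m_js+1&(j\le n),\\ m_js&(j>n),\end{cases}\qquad
u=x_1\cdots x_nf^s=\prod_j\ell_j^{\lambda_j},\qquad
\omega=\frac{\mathrm dx_1}{x_1}\wedge\dots\wedge\frac{\mathrm dx_n}{x_n}.$$
Thus $u\omega=f^s\,\mathrm dx$, where $\mathrm dx=\mathrm dx_1\wedge\dots\wedge\mathrm dx_n$.

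Let $v_1,\dots,v_r$ be the standard basis of $\mathbf C^r$. Let $\alpha$ be the $\mathbf C(s)$-algebra homomorphism from $\bigwedge\mathbf C(s)^r$ to rational forms given by
$$\alpha(v_j)=\lambda_j\,\mathrm d\ell_j/\ell_j.$$
For an edge $L$, put
$$v_L=\sum_{D_j\supset L}v_j,\qquad \lambda_L=\sum_{D_j\supset L}\lambda_j,\qquad \alpha_L=\alpha(v_L).$$
We write $0$ for the edge $\{0\}$, and $\iota_E$ for contraction with the Euler field $E=\sum x_i\partial_i$. Then
$$\lambda_0=ds+n,\qquad \alpha_0=\mathrm du/u,\qquad \iota_E\alpha_L=\lambda_L. \tag{2.1.1}$$

A *flag* $F$ is a chain of edges $L_1\supset\dots\supset L_n$ with $\operatorname{codim}L_i=i$. Put $v_F=v_{L_1}\wedge\dots\wedge v_{L_n}$, and let $V\subset\bigwedge^n\mathbf C^r$ be the span of the $v_F$. Since $L_n=0$, we have
$$V\subset v_0\wedge\textstyle\bigwedge^{n-1}\mathbf C^r. \tag{2.1.2}$$

**2.2. Inverting the derivatives.** Let $\mathcal D_n[s]$ act on
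$$N=\mathbf C(s)[x,1/f]\,f^s\,\mathrm dx$$
through the coefficient of $\mathrm dx$. Regard $N$ as a module over the commutative domain $\mathbf C[s,\partial_1,\dots,\partial_n]$, and let $M$ be its localization at all nonzero elements of this domain. Then $M$ is a vector space over $Q(s)$, where
$$Q=\mathbf C(\partial_1,\dots,\partial_n).$$
An element of $N$ and its image in $M$ are denoted by the same symbol. Define a $Q(s)$-linear map and a $Q[s]$-submodule by
$$\Psi:Q(s)\otimes V\to M,\quad \Psi(1\otimes v)=u\,\alpha(v),\qquad\quad \Lambda=\Psi(Q[s]\otimes V).$$

**2.3. Lemma.** *We have $(Pf^{s+1})\,\mathrm dx\in\Lambda$ for every $P\in\mathcal D_n[s]$.*

*Proof.* Write $P$ with all derivatives on the left. Since $f^{s+1}\in\mathbf C[x]u$, it is enough to show that $pu\,\mathrm dx\in\Lambda$ for every monomial $p$ in $x$.

We prove more generally that $\Lambda$ contains every form
$$\theta=pu\,\zeta\wedge\eta,\qquad \zeta=\alpha_{L_1}\wedge\dots\wedge\alpha_{L_k},$$
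where $0\le k\le n$, the edges $\mathbf C^n=L_0\supseteq L_1\supseteq\dots\supseteq L_k$ form an arbitrary chain, and $\eta$ is an $(n-k)$-form with constant coefficients. We use induction on $2\deg p+n-k$.

We may assume that $\operatorname{codim}L_i=i$ for all $i$. Indeed, let $i$ be the first index where this fails. A hyperplane $D_j$ containing $L_i$ but not $L_{i-1}$ contains exactly one edge $L$ of codimension $i$ with $L_{i-1}\supseteq L\supseteq L_i$, namely $D_j\cap L_{i-1}$. Summing over all such edges gives
$$\alpha_{L_i}-\alpha_{L_{i-1}}=\sum_L(\alpha_L-\alpha_{L_{i-1}}).$$
Now $\alpha_{L_{i-1}}$ is a factor of $\zeta$, or is zero if $i=1$. So $\zeta$ is the sum of the products obtained by replacing $L_i$ with these edges $L$. We repeat this for the later indices.

*Case $k=n$.* If $p=1$, then $\theta\in\Lambda$ by definition. Otherwise write $p=x_ap'$. Contracting the identity $\mathrm dx_a\wedge\zeta=0$ with $E$ and using (2.1.1), we get
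$$x_a\zeta=\mathrm dx_a\wedge\sum_{i=1}^n(-1)^{i-1}\lambda_{L_i}\,\alpha_{L_1}\wedge\dots\wedge\widehat{\alpha_{L_i}}\wedge\dots\wedge\alpha_{L_n}.$$
So $\theta$ is a $\mathbf C[s]$-combination of forms for which $\deg p$ and $k$ are both smaller by one. The induction hypothesis applies to these.

*Case $k<n$.* Choose a nonzero constant vector field $\xi$ tangent to $L_k$. It kills every $\ell_j$ occurring in $\zeta$. Hence it kills the coefficients of $\zeta$, and $\iota_\xi\zeta=0$. Contracting the zero $(n+1)$-form $\zeta\wedge\alpha_0\wedge\eta$ with $\xi$ gives
$$(\iota_\xi\alpha_0)\,\zeta\wedge\eta=\zeta\wedge\alpha_0\wedge\iota_\xi\eta.$$
Since $\xi u=(\iota_\xi\alpha_0)u$, it follows that
$$\xi\theta=(\xi p)\,u\,\zeta\wedge\eta+pu\,\zeta\wedge\alpha_0\wedge\iota_\xi\eta.$$
Both terms lie in $\Lambda$ by induction: the first has smaller degree, and the second belongs to the longer chain $L_1\supseteq\dots\supseteq L_k\supseteq0$. As $\xi$ is a nonzero element of the field $Q$, we conclude that $\theta\in\Lambda$. ∎

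**2.4. Lemma.** *The map $\Psi$ is bijective.*

*Proof.* Bernstein's relation and its shifts $s\mapsto s-1,s-2,\dots$ show that $N$ is spanned over $\mathbf C(s)$ by the forms $(Pf^{s+1})\,\mathrm dx$. So $\Psi$ is surjective by Lemma (2.3). It remains to find $\mu:=\dim V$ linearly independent elements of $M$.

Given a flag $F$, choose linear coordinates $z$ with $L_i=\{z_1=\dots=z_i=0\}$, and substitute $z_i=t_it_{i+1}\cdots t_n$. If $z_h$ is the last coordinate occurring in $\ell_j$, then $\ell_j$ becomes $t_h\cdots t_n$ times a unit of $\mathbf C[[t]]$. Moreover, $D_j\supset L_i$ exactly when $i\ge h$. Therefore
$$\frac{\mathrm d\ell_j}{\ell_j}=\sum_{i\,:\,D_j\supset L_i}\frac{\mathrm dt_i}{t_i}+(\text{a form regular at }t=0). \tag{2.4.1}$$

For a rational $n$-form with poles only along $D$, let $\operatorname{Res}_F$ be the coefficient of $\frac{\mathrm dt_1}{t_1}\wedge\dots\wedge\frac{\mathrm dt_n}{t_n}$ in its Laurent expansion in $t$. This functional vanishes on exact forms. By (2.4.1), for every $p\in\mathbf C[x]$,
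$$\operatorname{Res}_F\Bigl(p\,\frac{\mathrm d\ell_{j_1}}{\ell_{j_1}}\wedge\dots\wedge\frac{\mathrm d\ell_{j_n}}{\ell_{j_n}}\Bigr)=p(0)\cdot\bigl(\text{coefficient of }v_{j_1}\wedge\dots\wedge v_{j_n}\text{ in }v_F\bigr).$$
Choose flags $F_1,\dots,F_\mu$ such that the $v_{F_a}$ form a basis of $V$. Their coefficient matrix has rank $\mu$. So suitable linear combinations of the logarithmic forms above give $g_1,\dots,g_\mu\in\mathbf C[x,1/f]$ with
$$\operatorname{Res}_{F_a}(p\,g_b\,\mathrm dx)=p(0)\,\delta_{ab}\qquad\text{for all }p\in\mathbf C[x]. \tag{2.4.2}$$

We claim that the forms $g_bf^s\,\mathrm dx$ are independent in $M$. Otherwise, by the definition of localization, there is a relation
$$\sum_bq_b(s,\partial)(g_bf^s\,\mathrm dx)=0\quad\text{in }N,$$
with polynomials $q_b$ not all zero. After dividing by a power of $s$, we may assume that the $q_b(0,\partial)$ are not all zero. Setting $s=0$ gives $\sum_bq_b(0,\partial)g_b=0$.

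Multiply this by $p\,\mathrm dx$, apply $\operatorname{Res}_{F_a}$, and integrate by parts. By (2.4.2) we obtain
$$\bigl(q_a(0,-\partial)\,p\bigr)(0)=0\qquad\text{for all }p\in\mathbf C[x].$$
Hence $q_a(0,\partial)=0$ for every $a$, a contradiction. ∎

**2.5. Proposition.** *If $w\in\mathbf C(s)\otimes V$ satisfies $\alpha(w)=\omega$, then $b_f(s)\,w\in\mathbf C[s]\otimes V$.*

*Proof.* Bernstein's relation and Lemma (2.3) give
$$\Psi\bigl(b_f(s)w\bigr)=b_f(s)f^s\,\mathrm dx=(Pf^{s+1})\,\mathrm dx\in\Psi(Q[s]\otimes V).$$
Since $\Psi$ is injective, the coordinates of $b_f(s)w$ in a basis of $V$ lie in $\mathbf C(s)\cap Q[s]=\mathbf C[s]$. ∎

## 3. The root $-n/d$

**3.1. Changing the linear forms.** Call a family of nonzero linear forms $\ell'_1,\dots,\ell'_r$ *admissible* if, for each $j$, every variable $x_i$ occurring in $\ell'_j$ also occurs in $\ell_j$. The $\ell'_j$ need not define distinct hyperplanes. Such a family gives a $\mathbf C(s)$-algebra homomorphism $\alpha'$ on $\bigwedge\mathbf C(s)^r$ by
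$$\alpha'(v_j)=\lambda_j\,\mathrm d\ell'_j/\ell'_j.$$
The edges, the $\lambda_L$, the $v_L$ and the space $V$ always refer to the original arrangement. The original family is admissible, and for it $\alpha'=\alpha$.

**3.2. Lemma.** *There is a single element $w\in\mathbf C(s)\otimes V$ such that $\alpha'(w)=\omega$ for all admissible families.*

*Proof.* For $I=\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$, put
$$L(I)=\{x_{i_1}=\dots=x_{i_k}=0\},\qquad \omega_I=\frac{\mathrm dx_{i_1}}{x_{i_1}}\wedge\dots\wedge\frac{\mathrm dx_{i_k}}{x_{i_k}}.$$
Then $L(I)$ is an edge of codimension $k$, and $\lambda_{L(I)}$ is a nonzero polynomial if $k>0$. Define $w_\emptyset=1$ and
$$w_I=\frac{v_{L(I)}}{\lambda_{L(I)}}\wedge\sum_{a=1}^k(-1)^{a-1}w_{I\setminus\{i_a\}}.$$
Unwinding the recursion shows that $w:=w_{\{1,\dots,n\}}$ lies in $\mathbf C(s)\otimes V$.

If $D_j\supset L(I)$, then $\ell_j$ involves only the $x_i$ with $i\in I$, and so does $\ell'_j$. Hence $\alpha'(v_{L(I)})\wedge\omega_I=0$. Contraction with $E$ gives
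$$\lambda_{L(I)}\,\omega_I=\alpha'(v_{L(I)})\wedge\sum_{a=1}^k(-1)^{a-1}\omega_{I\setminus\{i_a\}}.$$
So $\alpha'(w_I)=\omega_I$ by induction on $k$. ∎

**3.3. Lemma.** *Assume $D$ is indecomposable, and put $s_0=-n/d$ and $\mathbf 1=(1,\dots,1)$. There is an admissible family such that*
$$\ell'_j(\mathbf 1)=1\ \text{ for all }j,\qquad \sum_j\lambda_j(s_0)\,\ell'_j=0.$$

*Proof.* Join two distinct indices $i,i'\in\{1,\dots,n\}$ if $x_i$ and $x_{i'}$ occur together in some $\ell_j$; necessarily $j>n$. The resulting graph is connected, since otherwise $f$ would factor into polynomials in disjoint sets of variables. So the differences $x_i-x_{i'}$ for joined indices span the space $H$ of linear forms vanishing at $\mathbf 1$.

Start by taking for $\ell'_j$ any one variable occurring in $\ell_j$. Then $\sum_j\lambda_j(s_0)\ell'_j\in H$, because $\sum_j\lambda_j(s_0)=ds_0+n=0$.

If $x_i$ and $x_{i'}$ occur in $\ell_j$, we may add any multiple of $x_i-x_{i'}$ to $\ell'_j$. This preserves admissibility and the value $\ell'_j(\mathbf 1)=1$. It changes the sum by an arbitrary multiple of $x_i-x_{i'}$, since $\lambda_j(s_0)=m_js_0\ne0$. As these differences span $H$, the sum can be made zero. ∎

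**3.4. Proof of Theorem 2.** Take $w$ from Lemma (3.2). In particular $\alpha(w)=\omega$, so Proposition (2.5) and (2.1.2) give
$$b_f(s)\,w=v_0\wedge w'\qquad\text{with }\ w'\in\mathbf C[s]\otimes\textstyle\bigwedge^{n-1}\mathbf C^r.$$
Apply the homomorphism $\alpha'$ of the family in Lemma (3.3). By Lemma (3.2) we obtain
$$b_f(s)\,\omega=\Bigl(\sum_j\lambda_j(s)\frac{\mathrm d\ell'_j}{\ell'_j}\Bigr)\wedge\alpha'(w').$$
All forms here are polynomial in $s$ and regular at $x=\mathbf 1$. At $s=s_0$ and $x=\mathbf 1$, the first factor on the right is $\sum_j\lambda_j(s_0)\,\mathrm d\ell'_j=0$, while the left side is $b_f(s_0)\,\mathrm dx$. Therefore $b_f(-n/d)=0$. ∎

**3.5. Remarks.** (i) For $n=2$ the element of Lemma (3.2) is
$$w=\frac{v_0}{ds+2}\wedge\Bigl(\frac{v_2}{\lambda_2}-\frac{v_1}{\lambda_1}\Bigr).$$
If $r\ge3$, then $v_0,v_1,v_2$ are independent and the pole at $-2/d$ is visible. In the decomposable case $r=2$ the factor $ds+2$ cancels, and $w=v_1\wedge v_2/(\lambda_1\lambda_2)$.

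(ii) The same proof gives the further roots $-k/d$, for $n<k<d$, found in [DY] and [Wu]. Choose the coordinates so that $m_1$ is the largest multiplicity. We need integers $0\le c_j\le m_j$ with
$$\sum_jc_j=k,\qquad c_j\ge1\ \ (j\le n),\qquad c_j\ne m_jk/d\ \ (j>n).$$
Start from $c_j=1$ for $j\le n$ and $c_j=0$ for $j>n$. Raise $c_1$ towards $m_1$, then $c_2$ towards $m_2$, and so on, stopping when the sum is $k$. Only the last entry raised can violate the third condition. If it does, then $0<c_j<m_j\le m_1=c_1$, and we move one unit from $c_1$ to $c_j$.

Now put $\lambda_j=m_js+c_j$ and $u=f^s\prod_j\ell_j^{c_j}$, so that $\lambda_0=ds+k$. We still have $f^{s+1}\in\mathbf C[x]u$, and $u\omega=hf^s\,\mathrm dx$ for a polynomial $h$. Sections 2 and 3 then apply with $hP$ in place of $P$ in (2.5) and with $s_0=-k/d$.
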